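\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[Fixed point numbers on free nilmanifolds]{Fixed point numbers on free nilmanifolds: Anosov realisations in class two and gaps in higher class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_{r,c}$ be the nilmanifold whose fundamental group is free nilpotent of rank $r$ and class $c$. Dekimpe, Tertooy and Vargas proved that on $M_{r,2}$, $r\geq 4$, every $n$ is the number of fixed points of a diffeomorphism that has the fewest fixed points in its homotopy class. We show that every $n\geq1$ is realised in this way by infinitely many non-conjugate Anosov diffeomorphisms, and that for $r\geq5$ every factorisation of $n$ along base and fibre occurs. The same authors conjectured that some $n$ is missed whenever $c>2$, and proved this for $c\geq r$. We prove it for all $c\geq c_0(r)$, where $c_0(r)=O(\sqrt r\log r\log\log r)$ is explicit. In that range only finitely many squarefree $n$ occur.
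\end{abstract}

\maketitle

\section{Fixed point theory on nilmanifolds}

This paper asks which numbers of fixed points a diffeomorphism of a nilmanifold can be forced to have by its homotopy class. Theorem~\ref{thm:two} strengthens the main theorem of Dekimpe, Tertooy and Vargas \cite{DTV20} on class two. Theorem~\ref{thm:high} proves their conjecture on higher class as soon as the class is slightly larger than the square root of the rank. We begin with the facts from Nielsen theory that turn both questions into arithmetic; see \cite{Jia83} for background.

\medskip

Call a self-map $f$ of a closed manifold \emph{minimal} if no map homotopic to $f$ has fewer fixed points. The Nielsen number $N(f)$ is a homotopy invariant and a lower bound for the number of fixed points. In dimension at least $3$, some map homotopic to $f$ attains it \cite{Wec42}.

The Reidemeister number $R(\varphi)$ of an automorphism $\varphi$ of a group $\Gamma$ is the number of orbits of the action $g\cdot x=gx\varphi(g)^{-1}$ of $\Gamma$ on itself. The Reidemeister spectrum is
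\[
\Spec_R(\Gamma)=\{R(\varphi)\mid\varphi\in\Aut(\Gamma)\}.
\]
It is called \emph{full} if it equals $\NN\cup\{\infty\}$, where $\NN=\{1,2,\dots\}$.

\medskip

Let $\Gamma$ be a lattice in a connected, simply connected nilpotent Lie group $G$, and let $M=\Gamma\backslash G$. Each $\varphi\in\Aut(\Gamma)$ extends to $G$ and gives a diffeomorphism $f_\varphi$ of $M$. Every self-homotopy equivalence of $M$ is homotopic to some $f_\varphi$. If no eigenvalue of the differential $d\varphi$ has modulus $1$, then $f_\varphi$ is Anosov. We use the following known result, which is collected in \cite[Section 2]{DTV20}.

\begin{thm}[\cite{Ano85,HK97,FL15}]\label{thm:known}
We have $N(f_\varphi)=|\det(1-d\varphi)|$. If this number is $0$, then $R(\varphi)=\infty$. Otherwise it equals both $R(\varphi)$ and the number of fixed points of $f_\varphi$.
\end{thm}

\begin{cor}\label{cor:dict}
Let $\dim M\geq3$ and $n\in\NN$. If $R(\varphi)=n$, then $f_\varphi$ is minimal and has exactly $n$ fixed points. If $n\notin\Spec_R(\Gamma)$, then no minimal self-homotopy equivalence of $M$ has exactly $n$ fixed points.
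\end{cor}

\begin{proof}
The first claim is immediate. A minimal map with $n$ fixed points has Nielsen number $n$, by Wecken's theorem. If it is homotopic to $f_\varphi$, then $R(\varphi)=n$.
\end{proof}

\section{Free nilpotent groups and their polynomials}

Let $N_{r,c}$ be the free nilpotent group of rank $r\geq2$ and class $c$, and let $M_{r,c}$ be its nilmanifold. Write $\PP_r$ for the set of monic polynomials in $\ZZ[x]$ of degree $r$ with constant term $\pm1$. An automorphism $\varphi$ of $N_{r,c}$ acts on the abelianisation $\ZZ^r$ with a characteristic polynomial $p\in\PP_r$. Every $p\in\PP_r$ arises in this way, since $\Aut(N_{r,c})\to\GL_r(\ZZ)$ is onto. The roots of $p$ are always denoted by $\lambda_1,\dots,\lambda_r$.

A \emph{weight} is a nonzero vector $\alpha\in\ZZ_{\geq0}^r$. Put $|\alpha|=\sum\alpha_i$ and $\lambda^\alpha=\prod\lambda_i^{\alpha_i}$. Let $\mu(\alpha)$ be the dimension of the part of multidegree $\alpha$ of the free Lie algebra on $r$ generators. It equals the number of primitive cyclic words in which the $i$th letter occurs $\alpha_i$ times \cite{Reu93}. In particular it is invariant under permuting the entries of $\alpha$.

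By \cite[Lemma 3.5]{DTV20}, the eigenvalues of $d\varphi$ are the numbers $\lambda^\alpha$ with $|\alpha|\leq c$, each listed $\mu(\alpha)$ times. So $R(\varphi)$ depends only on $p$, and we denote it by $R_c(p)$. Set
\[
D_\alpha=\prod_{\beta\in S_r\alpha}(1-\lambda^\beta),
\]
which is an integer because it is symmetric in the roots. Then
\begin{equation}\label{eq:R}
R_c(p)=\prod_{\alpha}|D_\alpha|^{\mu(\alpha)},
\end{equation}
where $\alpha$ runs over representatives of the $S_r$-orbits of weights with $|\alpha|\leq c$, and the value $0$ is read as $\infty$. Splitting $R_c(p)$ into symmetric factors is the approach of \cite[Section 5]{DTV20}. Senden \cite{Sen25a} has related such factors to plethysms of Schur functions.

Most exponents in \eqref{eq:R} are very large.

\begin{lem}\label{lem:mult}
Let $h\geq0$ be an integer, and let $\alpha=\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ have disjoint supports and $|\alpha'|,|\alpha''|\geq h+3$. Then $\mu(\alpha)\geq2^h$.
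\end{lem}

\begin{proof}
Consider the $2^h$ words
\[
X^{|\alpha'|-h}\,Y\,u_1\cdots u_h\,Y^{|\alpha''|-h-1},\qquad u_i\in\{XY,YX\}.
\]
Read cyclically, each has exactly one run of three or more letters $X$. So they are primitive and distinct as cyclic words. Replace the $X$'s by letters with multiplicities $\alpha'$, and the $Y$'s by letters with multiplicities $\alpha''$. The replacement can be undone letter by letter, so both properties persist.
\end{proof}

\section{Anosov diffeomorphisms of \texorpdfstring{$M_{r,2}$}{M(r,2)}}

For $c=2$, formula \eqref{eq:R} reads
\[
R_2(p)=|p(1)|\,|\Delta|,\qquad \Delta=\prod_{i<j}(1-\lambda_i\lambda_j).
\]
The spectra for $r=2,3$ were found by Roman'kov \cite{Rom11} and are not full. For $r\geq4$, \cite{DTV20} gives one polynomial with $R_2(p)=n$ for each $n$; the family in even degree is credited there to Mijle. Further groups with full spectrum appear in \cite{Sen25b}. Anosov automorphisms of $M_{r,c}$ exist for all $c<r$ by Dani \cite{Dan78}, and our task is to find them with a prescribed number of fixed points.

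We keep two ideas from \cite[Section 4]{DTV20}: take $p$ close to its reciprocal polynomial, and evaluate it at the inverses of its roots. We add a parameter $\tau$ that changes neither $|p(1)|$ nor $|\Delta|$ and makes all roots positive.

\medskip

Fix $a,b\in\NN$. Put $m=\lfloor r/2\rfloor$, $y=x+x^{-1}$, $f(x)=x^{-m}p(x)$ and $y_i=\lambda_i+\lambda_i^{-1}$. Since $\prod\lambda_i=\pm1$,
\begin{equation}\label{eq:inv}
\prod_i|f(\lambda_i^{-1})|=\prod_{i,j}|1-\lambda_i\lambda_j|=|\Delta|^2\prod_i|1-\lambda_i^2|.
\end{equation}
If $y_0=\xi+\xi^{-1}$, then $y_i-y_0=\lambda_i^{-1}(\lambda_i-\xi)(\lambda_i-\xi^{-1})$, and so
\begin{equation}\label{eq:res}
\prod_i|y_i-y_0|=|f(\xi)f(\xi^{-1})|.
\end{equation}

\subsection{Even degree $r=2m\geq4$}
Let $G(y)=\prod_{k=3}^m(y-k)$ and, for $\tau\in\NN$, define
\[
f=U(y)+xV(y),\qquad U(y)=(y-\tau)(y-2)G(y)+L(y).
\]
For $m=2$ we assume $b=1$ and take $V=1$ and $L=a-1$. For $m\geq3$ we take $V=y-3$, and we let $L\in\ZZ[y]$ be the polynomial of degree at most $1$ with $L(2)=1+(-1)^ma$ and $L(3)=b$. In both cases $\deg V\leq m-2$, so $p=x^mf$ is monic of degree $2m$ with constant term $1$. Moreover $p(1)=(-1)^ma$.

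For $2\leq k\leq m$ choose $x_k>1$ with $x_k+x_k^{-1}=k+\frac12$. For large $\tau$, the sign of $f(x_k^{\pm1})$ is that of $-G(k+\frac12)$, namely $(-1)^{m-k+1}$. Also $f(1)$ has sign $(-1)^m$, and $f$ is positive near $0$ and near $\infty$. Hence $p$ has $m$ roots in $(0,1)$ and $m$ roots in $(1,\infty)$.

At a root we have
\[
f(\lambda_i^{-1})=f(\lambda_i^{-1})-f(\lambda_i)=\lambda_i^{-1}(1-\lambda_i^2)V(y_i).
\]
So \eqref{eq:inv} gives $|\Delta|^2=\prod|V(y_i)|$. For $m=2$ this is $1$. For $m\geq3$ it is $U(3)^2=b^2$, by \eqref{eq:res} with $y_0=3$.

\subsection{Odd degree $r=2m+1\geq5$}
Now let $G(y)=\prod_{k=2}^m(y-a-k)$ and $y_0=a+2$, and define
\[
f=(x-1)V(y)+y-y_0,\qquad V(y)=(y-\tau)G(y)+b.
\]
As $m\geq2$, the polynomial $p=x^mf$ is monic of degree $2m+1$ with constant term $-1$. We have $p(1)=-a$ and $V(y_0)=b$.

The function $(x-1)G(y)$ has $2m-1$ positive zeros, all simple. They cut $(0,\infty)$ into $2m$ intervals, and we choose a point in each. For large $\tau$ the signs of $f$ at these points alternate, starting with $+$ and ending with $-$. Since $p(0)<0$ and $p$ is monic, $p$ has $2m+1$ positive roots.

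The identity $xf(x^{-1})+f(x)=(1+x)(y-y_0)$ gives
\[
f(\lambda_i^{-1})=\lambda_i^{-1}(1+\lambda_i)(y_i-y_0).
\]
By \eqref{eq:inv} and \eqref{eq:res},
\[
a|\Delta|^2=|f(\xi)f(\xi^{-1})|=|(\xi-1)(\xi^{-1}-1)|\,b^2=(y_0-2)b^2=ab^2.
\]

In both parities the sum of the roots is $\tau$ plus a constant. We have proved the following.

\begin{prop}\label{prop:fam}
Let $r\geq4$ and $a,b\in\NN$, with $b=1$ if $r=4$. There are polynomials $p\in\PP_r$ with $|p(1)|=a$ and $|\Delta|=b$ whose roots are all positive and have arbitrarily large sum.
\end{prop}

\subsection{The diffeomorphisms}
Abelianisation makes $M_{r,2}$ a torus bundle over the torus $T^r$.

\begin{thm}\label{thm:two}
Let $r\geq4$ and $n\in\NN$. Then $M_{r,2}$ has infinitely many Anosov diffeomorphisms, no two of them topologically conjugate, each of which is minimal and has exactly $n$ fixed points.

If $r\geq5$ and $n=ab$ is any factorisation in $\NN$, they can be chosen so that the fixed points lie on exactly $a$ fibres of $M_{r,2}\to T^r$, with $b$ on each.
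\end{thm}

\begin{proof}
For $r=4$ put $(a,b)=(n,1)$. Take $p$ from Proposition~\ref{prop:fam} and an automorphism $\varphi$ with polynomial $p$. Then $R(\varphi)=n$, so $f_\varphi$ is minimal with $n$ fixed points. The eigenvalues $\lambda_i$ and $\lambda_i\lambda_j$ $(i<j)$ of $d\varphi$ are positive. None equals $1$, because $p(1)\Delta\neq0$. Hence $f_\varphi$ is Anosov. The trace of $f_\varphi$ on $H_1(M_{r,2},\ZZ)$ is a conjugacy invariant, and it takes infinitely many values.

The map induced on $T^r$ has $|p(1)|=a$ fixed points. On the fibre over each of them, $f_\varphi$ is affine and its linear part has the eigenvalues $\lambda_i\lambda_j$. It therefore has $|\Delta|=b$ fixed points there.
\end{proof}

\begin{rem}\label{rem:four}
The second statement fails for $r=4$. If $\sigma_1,\dots,\sigma_4$ are the elementary symmetric functions of the roots, then expanding the product gives
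\[
\Delta=-(\sigma_1-\sigma_3)^2\ \text{ if }\sigma_4=1,\qquad
\Delta=\sigma_1^2-\sigma_3^2-4\sigma_2\ \text{ if }\sigma_4=-1.
\]
So $\Delta\not\equiv2\pmod4$, and $b=2$ cannot occur.
\end{rem}

\section{Gaps in the spectrum of \texorpdfstring{$N_{r,c}$ for $c>2$}{N(r,c) for c>2}}

Conjecture 5.2 of \cite{DTV20} states that $\Spec_R(N_{r,c})$ is never full when $c>2$. It is proved there for $c\geq r$, where all finite Reidemeister numbers are even, and this is also the range recorded in \cite{Sen25a}. For $c\geq2r$ the spectrum is $\{\infty\}$ by \cite{DG14}.

Fix a ring homomorphism from the algebraic integers to $\overline{\FF}_2$. Let $\theta_i$ be the image of $\lambda_i$. The $\theta_i$ are the roots of the reduction $\bar p\in\FF_2[x]$. They are nonzero, and squaring permutes them, preserving multiplicities.

\subsection{The case $c=r-1$}
A parity argument still works one step below the known range.

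\begin{prop}\label{prop:edge}
For $r\geq4$, no element of $\Spec_R(N_{r,r-1})$ is congruent to $2$ modulo $4$.
\end{prop}

\begin{proof}
Let $R_{r-1}(p)$ be finite and even. Suppose first that $\bar p$ is reducible. Then it has a factor of some degree $d$ with $r/2\leq d<r$, and the roots of this factor have product $1$. So $D_\alpha$ is even for the weight $\alpha$ with $d$ entries $1$ and all others $0$. If $d\geq3$, then $\mu(\alpha)=(d-1)!\geq2$. Otherwise $r=4$ and $d=2$, and $4\mid D_\alpha$ by Remark~\ref{rem:four}.

If $\bar p$ is irreducible, the $\lambda_i$ lie in an unramified extension of $\QQ_2$, and Frobenius permutes them in an $r$-cycle. Some factor $1-\lambda^\alpha$ with $\mu(\alpha)\geq1$ and $|\alpha|<r$ is divisible by $2$. The $r$-cycle does not fix $\alpha$, so a second factor of $D_\alpha$ is divisible by $2$. In all cases $4\mid R_{r-1}(p)$.
\end{proof}

\subsection{Admissible polynomials}
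For much smaller $c$ we use a counting argument instead. Let $r\geq4$, let $t\geq2$ be the least integer with $64\cdot4^t\geq r$, and let $J$ be the $t$th prime. Put
\[
K=\lceil4\sqrt r\,\rceil,\qquad c_0(r)=JK,\qquad h=\lfloor\sqrt r\rfloor,\qquad e=2^h.
\]
Thus $J\geq3$ and $K\geq8$. Chebyshev's estimate gives $c_0(r)=O(\sqrt r\log r\log\log r)$. For example, $c_0(148)=147$, $c_0(1024)=384$ and $c_0(10^6)=68000$. \emph{From now on we assume $c\geq c_0(r)$.}

\begin{defi}
A polynomial $p\in\PP_r$ is \emph{admissible} if $R_c(p)$ is finite and is not divisible by the $e$th power of any prime. A weight $\alpha$ is \emph{balanced} if $\alpha=\alpha'+\alpha''$, where $\alpha'$ and $\alpha''$ have disjoint supports and $|\alpha'|,|\alpha''|\geq|\alpha|/J$.
\end{defi}

The following weights are balanced, as are their multiples:
\begin{itemize}
\item weights with entries in $\{0,1\}$ and $|\alpha|\geq2$;
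\item weights with exactly two nonzero entries $a,b$, if $a+b\leq J$ or $2\leq a,b\leq J$.
\end{itemize}

We will show that an admissible polynomial is determined by its reduction modulo $4$.

\begin{lem}\label{lem:units}
Let $p$ be admissible.
\begin{enumerate}
\item If $\alpha$ is balanced and $|\alpha|\leq c$, then $1-\lambda^\alpha$ is an algebraic unit. In particular $\theta^\alpha\neq1$.
\item If $\alpha$ is balanced, $|\alpha|\leq J$, and $\zeta$ is a root of unity of order at most $K$, then $1-\zeta\lambda^\alpha$ is an algebraic unit.
\item The element $1$ is at most a simple root of $\bar p$. Every other root has multiplicative order greater than $2^c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The weight $\beta=\lfloor c/|\alpha|\rfloor\alpha$ satisfies $c/2<|\beta|\leq c$. Its two parts have size greater than $c/(2J)\geq K/2\geq2h\geq h+2$. So $\mu(\beta)\geq e$ by Lemma~\ref{lem:mult}, and \eqref{eq:R} forces $D_\beta=\pm1$. The algebraic integer $1-\lambda^\alpha$ divides $1-\lambda^\beta$, which divides $D_\beta$.

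(2) If $\zeta$ has order $k\leq K$, then $1-\zeta\lambda^\alpha$ divides $1-\lambda^{k\alpha}$. Since $|k\alpha|\leq JK\leq c$, part (1) applies.

(3) By (1), $\theta_i\theta_j\neq1$ for $i\neq j$, which proves the first claim. Suppose that a root $\theta\neq1$ has order $k\leq2^c$. Then $k$ is odd and at least $3$, so its binary expansion $k=2^{a_1}+\dots+2^{a_s}$ has $2\leq s\leq c$ terms. The elements $\theta^{2^{a_i}}$ are distinct roots of $\bar p$ with product $1$. This contradicts (1).
\end{proof}

\subsection{Two polynomials that agree modulo $4$}\label{sec:pair}
Suppose that $p\neq q$ are admissible and $p\equiv q\pmod4$. Write
\[
q=p+2^\nu g,\qquad \nu\geq2,\quad g\in\ZZ[x],\quad \bar g\neq0.
\]
Then $\deg g<r$. Also $g(0)=0$, because $1\not\equiv-1\pmod4$. Define integers $w_n$ by
\[
\sum_{n\geq0}w_nz^n=-\frac{z^rg(1/z)}{z^rp(1/z)}.
\]
The numerator has degree less than $r$ and vanishes at $0$. So $w_0=0$, and $(w_n)$ satisfies the linear recurrence with characteristic polynomial $p$. Modulo $2$ the sequence is nonzero. It is also purely periodic modulo $2$, since $\bar p(0)\neq0$, and we extend its reduction periodically to all $n\in\ZZ$.

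Let $s_n$ be the $n$th power sum of the roots of $p+\tau g$. A dot denotes $\partial/\partial\tau$ at $\tau=0$, and undotted quantities are also evaluated at $\tau=0$ after differentiating. From $\log\prod(1-\lambda_iz)=-\sum s_nz^n/n$ we get $\dot s_n=nw_n$.

Consider the polynomials
\[
F(z)=\prod_{i<j}(1-z\lambda_i\lambda_j),\qquad
F_{a,b}(z)=\prod_{i\neq j}(1-z\lambda_i^a\lambda_j^b).
\]
Formed from the roots of $p+\tau g$, they lie in $\ZZ[\tau,z]$. Their logarithms are
\[
-\sum_{n\geq1}\frac{s_n^2-s_{2n}}{2n}z^n
\qquad\text{and}\qquad
-\sum_{n\geq1}\frac{s_{an}s_{bn}-s_{(a+b)n}}{n}z^n.
\]
Differentiating gives
\begin{align*}
\dot F/F&=\sum_{n\geq1}(w_{2n}-w_ns_n)z^n,\\
\dot F_{a,b}/F_{a,b}&=\sum_{n\geq1}\bigl((a+b)w_{(a+b)n}-aw_{an}s_{bn}-bs_{an}w_{bn}\bigr)z^n.
\end{align*}
Now $s_{4n}\equiv s_{2n}\equiv s_n\pmod2$. So for $a$ odd and $b\in\{2,4\}$, the coefficient of $z^n$ in the second series is $w_{(a+b)n}+w_{an}s_n$ modulo $2$.

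This allows us to cancel the terms containing $s_n$. For odd $j$ with $3\leq j\leq J$, put
\[
(E,j')=\begin{cases}
(F\,F_{1,2},\ 2)&\text{if }j=3,\\
(F_{j-4,2}\,F_{j-4,4},\ j-2)&\text{if }j\geq5.
\end{cases}
\]
Then the reduction $\rho\in\FF_2(z)$ of $\dot E/E$ is
\begin{equation}\label{eq:rho}
\rho(z)=\sum_{n\geq1}(w_{jn}+w_{j'n})z^n.
\end{equation}
For any $k\geq1$, the sequence $(w_{kn})_n$ satisfies modulo $2$ the recurrence with characteristic polynomial $\prod_i(x-\theta_i^k)$. Therefore $\rho$ is a quotient of two polynomials of degree at most $2r$, with denominator
\begin{equation}\label{eq:den}
\prod_i(1-\theta_i^jz)(1-\theta_i^{j'}z).
\end{equation}
The degree of $E$ is of order $r^2$, while that of $\rho$ is linear in $r$. This drop is what produces the square root in $c_0(r)$.

The next proof uses Kronecker's classical fact that $u/\bar u$ is a root of unity for every unit $u$ of a cyclotomic field. Integer polynomials that take unit values at roots of unity have been studied in \cite{Kam88,Sil95,Ste12}, and comparing the values at $\zeta$ and $\zeta^{-1}$ is a known device in that subject. The passage to first order is in the spirit of Skolem's $p$-adic method.

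\begin{lem}\label{lem:dec}
We have $w_{jn}\equiv w_{2n}\pmod2$ for all $n\in\ZZ$ and all odd $j$ with $3\leq j\leq J$.
\end{lem}

\begin{proof}
By \eqref{eq:rho}, periodicity and induction on $j$, it suffices to show that $\rho=0$. Let $E_p,E_q\in\ZZ[z]$ be the polynomial $E$ formed from $p$ and from $q$. By Taylor's formula, $E_q=E_p+2^\nu H$ with $H\in\ZZ[z]$ and $H\equiv\dot E\pmod2$. Thus $\rho=\bar H/\bar E_p$.

Let $\zeta$ be a root of unity of order at most $K$. By Lemma~\ref{lem:units}(2), the numbers $E_p(\zeta^{\pm1})$ and $E_q(\zeta^{\pm1})$ are units of $\ZZ[\zeta]$. Hence
\[
\eta=\frac{E_q(\zeta)E_p(\zeta^{-1})}{E_p(\zeta)E_q(\zeta^{-1})}
\]
lies in $1+4\ZZ[\zeta]$, and all its conjugates have modulus $1$. The algebraic integer $(\eta-1)/4$ then has norm less than $1$ in absolute value, so $\eta=1$. It follows that
\begin{equation}\label{eq:num}
H(z)E_p(z^{-1})-E_p(z)H(z^{-1})
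\end{equation}
vanishes at $\zeta$. So \eqref{eq:num} is divisible in $\ZZ[z^{\pm1}]$ by the product $\Psi$ of the first $K$ cyclotomic polynomials.

The number of coprime pairs in $\{1,\dots,K\}^2$ is $2\deg\Psi-1$. It is also at least $K^2(1-\sum_{\ell\text{ prime}}\ell^{-2})>K^2/2$. Hence $\deg\Psi>K^2/4\geq4r$.

Since every $E_p(\zeta)$ is a unit, neither $\bar E_p(z)$ nor $\bar E_p(z^{-1})$ vanishes at a root of $\bar\Psi$. Reducing \eqref{eq:num} modulo $2$, we see that $\rho(z)-\rho(z^{-1})$ has more than $4r$ zeros, counted with multiplicity. Its degree is at most $4r$. Therefore
\[
\rho(z)=\rho(z^{-1}).
\]

Suppose that $\rho$ has a pole $\xi\in\overline{\FF}_2^{\,*}$. Then $\xi^{-1}$ is a pole as well. By \eqref{eq:den}, $\xi=\theta_i^{-a}$ and $\xi^{-1}=\theta_k^{-b}$ for some indices $i,k$ and some $a,b\in\{j,j'\}$. So $\theta_i^a\theta_k^b=1$. If $i\neq k$, this contradicts Lemma~\ref{lem:units}(1). If $i=k$, then $\theta_i$ has order at most $2J\leq2^c$, so $\theta_i=1$ by Lemma~\ref{lem:units}(3). Then $\xi=1$, which is impossible because $\bar E_p(1)\neq0$.

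Thus $\rho$ has no poles in $\overline{\FF}_2^{\,*}$. As $\rho(\infty)=\rho(0)=0$, we conclude that $\rho=0$.
\end{proof}

\subsection{Recurrent sequences in characteristic $2$}
It remains to show that the relations of Lemma~\ref{lem:dec} have no nonzero solution. When $\bar p$ has no repeated roots, the relation for $j=3$ suffices. The larger primes, and with them the logarithms in $c_0(r)$, are needed only for repeated roots.

\begin{lem}\label{lem:seq}
Let $p$ be admissible, and let $w\colon\ZZ\to\FF_2$ satisfy the recurrence with characteristic polynomial $\bar p$. Suppose that $w_0=0$, and that $w_{\ell n}=w_{2n}$ for all $n$ and all primes $\ell\leq J$. Then $w=0$.
\end{lem}

\begin{proof}
Since $\bar p(x^2)=\bar p(x)^2$, each of the sequences $(w_{2^kn})_n$ satisfies the same hypotheses as $w$.

\emph{Step 1: for large $k$, the sequence $v_n=w_{2^kn}$ is zero.}
For large $k$ it has odd period. So $v_n=\sum_{\theta\in S}c_\theta\theta^n$, with nonzero coefficients $c_\theta\in\overline{\FF}_2$ and a set $S$ of roots of $\bar p$, and such an expansion is unique. Write $S^j=\{\theta^j\mid\theta\in S\}$. From $v_n^2=v_n$ we get $S^2=S$. From $v_{2n}=v_{3n}$ we get $S^2\subseteq S^3$. Counting elements gives $S^3=S$.

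Let $\theta\in S$. The $(h+1)^2>r$ powers $\theta^{2^a3^b}$ with $0\leq a,b\leq h$ all lie in $S$, so two of them coincide. Hence $\theta$ has order less than $6^h<2^c$, and $\theta=1$ by Lemma~\ref{lem:units}(3). So $v$ is constant, and $v=0$ because $v_0=0$.

\emph{Step 2: localisation to a coset.}
Assume that $w\neq0$, and take the largest $k$ for which $v_n=w_{2^kn}$ is not the zero sequence. Then
\begin{equation}\label{eq:kill}
v_{\ell n}=0\quad\text{for all $n\in\ZZ$ and all primes $\ell\leq J$}.
\end{equation}
Let $T$ be the shift operator on sequences $\ZZ\to\overline{\FF}_2$, and let $V_\theta$ be its generalised eigenspace for $\theta$. The map $u\mapsto(u_{\ell n})_n$ sends $V_\theta$ into $V_{\theta^\ell}$, because $T-\theta$ divides $T^\ell-\theta^\ell$.

Let $Q$ be the product of the odd primes up to $J$, and let $\Omega\subset\overline{\FF}_2^{\,*}$ be the group of $Q$th roots of unity. Write $v=\sum_Cv^C$, where $C$ runs over the cosets of $\Omega$ and $v^C\in\bigoplus_{\theta\in C}V_\theta$. For a prime $\ell\leq J$, elements of different cosets have different $\ell$th powers. So each $v^C$ satisfies \eqref{eq:kill} separately. Choose $C$ with $u=v^C\neq0$. The sequence $u$ satisfies the recurrence with characteristic polynomial $p_C=\prod_{\theta_i\in C}(x-\theta_i)$.

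\emph{Step 3: $\deg p_C\geq2^t$.}
Choose $n_0$ with $u_{n_0}\neq0$. For each subset $I$ of the $t$ primes up to $J$, choose $a_I\in\ZZ$ that is congruent to $n_0$ modulo the primes in $I$, and to $0$ modulo the other primes up to $J$. Consider the matrix
\[
\bigl(u_{n_0+a_I-a_{I'}}\bigr)_{I,I'}.
\]
Its diagonal entries equal $u_{n_0}$. If there is a prime $\ell\in I'\setminus I$, then $\ell$ divides $n_0+a_I-a_{I'}$, and the entry vanishes by \eqref{eq:kill}. When the subsets are ordered by size, the matrix is thus triangular and invertible. So $u$ has $2^t$ linearly independent shifts. All of them satisfy the recurrence $p_C$, and hence $\deg p_C\geq2^t$.

\emph{Step 4: the contradiction.}
Squaring permutes the cosets of $\Omega$ and the roots of $\bar p$. Let $d$ be the length of the orbit of $C$. Each coset in this orbit contains at least $2^t$ roots, counted with multiplicity. By the choice of $t$,
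\[
d\leq r/2^t\leq8\sqrt r\leq2K.
\]
Since $1$ is at most a simple root, $C$ contains a root $\theta\neq1$. From $\theta^{2^d}\in C$ we get $\theta^{(2^d-1)Q}=1$. By the standard bound $Q<4^J$ for the product of the primes up to $J$, the order of $\theta$ is less than $2^{2K+2J}$. But $(J-2)(K-2)\geq4$, so $2K+2J\leq JK\leq c$. This contradicts Lemma~\ref{lem:units}(3).
\end{proof}

\subsection{The spectrum}
We can now count.

\begin{thm}\label{thm:high}
Let $r\geq4$, $c\geq c_0(r)$ and $e=2^{\lfloor\sqrt r\rfloor}$. With at most $2^{2r-1}$ exceptions, every finite element of $\Spec_R(N_{r,c})$ is divisible by the $e$th power of a prime. In particular:
\begin{enumerate}
\item the spectrum contains only finitely many squarefree integers;
\item its upper density in $\NN$ is at most $2^{1-e}$;
\item it is not full, and it omits some integer $n\leq4^r$.
\end{enumerate}
\end{thm}

\begin{proof}
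Two distinct admissible polynomials that agree modulo $4$ would give, by Section~\ref{sec:pair} and Lemma~\ref{lem:dec}, a nonzero sequence of the kind excluded by Lemma~\ref{lem:seq}. The set $\PP_r$ meets $2\cdot4^{r-1}$ residue classes modulo $4$. So there are at most $2^{2r-1}$ admissible polynomials. This proves the main assertion and (1).

At most $x\sum_{k\geq2}k^{-e}\leq2^{1-e}x$ positive integers up to $x$ are divisible by the $e$th power of a prime, which gives (2). Since $e\geq4$, the spectrum contains at most $4^r/8+4^r/2<4^r$ of the integers up to $4^r$. This gives (3).
\end{proof}

Corollary~\ref{cor:dict} translates this into a counterpart of Theorem~\ref{thm:two}.

\begin{cor}
Let $r\geq4$ and $c\geq c_0(r)$. For all but at most $2^{2r-1}$ squarefree $n\in\NN$, no minimal diffeomorphism of $M_{r,c}$ has exactly $n$ fixed points. The same holds for homeomorphisms and for self-homotopy equivalences.
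\end{cor}

The conjecture of \cite{DTV20} is not settled here in full. By Proposition~\ref{prop:edge}, Theorem~\ref{thm:high} and the case $c\geq r$ from \cite{DTV20}, it holds for $r\leq4$, and for $r\geq5$ it holds whenever $c\geq\min\{r-1,c_0(r)\}$. Among the pairs with $3\leq c<r\leq X$, the proportion left undecided tends to $0$ as $X\to\infty$. The case of a fixed class, such as $c=3$, and large rank remains open.

\end{document}
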